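# Rational homotopy types in A-homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which spaces occur, up to homotopy, as the cubical nerve of an undirected graph. We prove that every simply connected rational space occurs, with no finiteness assumption. So does every connected space that agrees in large degrees with the product of such a space and Eilenberg–MacLane spaces. Consequently, for every simply connected space of finite type and every $n$, a single graph has the same homotopy groups in all degrees, the same $n$-type and the same rational homotopy type. We also obtain a finite graph whose higher $A$-homotopy groups are all infinite. Along the way, we describe rational spaces by finitely many operations on twisted complexes and prove a gluing theorem for these that holds in all degrees at once.

## 1 Introduction

The $A$-homotopy groups $\mathcal A_n(X)$ of a graph $X$ were introduced in [BKLW]. Carranza and Kapulkin [CK1] identified them with the homotopy groups of a CW-complex $|N_1X|$, built from all graph maps from hypercubes to $X$. We say that $X$ *realizes* a space $T$ if $|N_1X|\simeq T$. The discrete homotopy hypothesis predicts, in particular, that every CW-complex is realized by a graph. Its analogue for directed graphs was proved in [EIXYZ].

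For undirected graphs, two results come closest to ours. Carranza and Kapulkin [CK2] proved the hypothesis for $n$-types. This gives a graph with any prescribed $n$-type, but no information above degree $n$. Wille [Wi] constructed Eilenberg–MacLane graphs and, by taking products, graphs with any prescribed sequence of homotopy groups. His graphs are understood in all degrees, but their $k$-invariants vanish. Killing homotopy groups as in [Wi] in the graphs of [CK2] also realizes all spaces with finitely many nonzero homotopy groups. None of these results reaches a space such as $(S^2\vee S^2)_{\mathbb Q}$, where two classes have nonzero iterated Whitehead products of every length.

Our main result is that **every simply connected rational space is realized by a graph** (Theorem 4.6). More generally, a connected CW-complex is realized as soon as it maps to the product of such a space and Eilenberg–MacLane spaces by a map that is bijective on $\pi_i$ for all large $i$ (Theorem 4.8). We deduce that, for simply connected spaces of finite type, one can prescribe all homotopy groups as in [Wi], the $n$-type as in [CK2], and the rational homotopy type simultaneously (Corollary 4.10). We do not prove the full discrete homotopy hypothesis. In particular, we do not decide whether $S^2$ itself is realized.

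As in [BGJW2, CK2, Wi], we build graphs by attaching long cones. A cube of small dimension cannot meet both ends of such a cone, but a cube of large dimension can. Extending a map over these large cubes meets infinitely many obstructions when the target has infinitely many homotopy groups. Our approach is to encode maps to a rational space by cochains that can be *extended by zero* over all large cubes. This requires a model of the target that uses tensor powers only up to the third, and a bound on degree in terms of path length that survives gluing.

Section 2 collects known material. In Section 3 we construct the model. In Section 4 we prove the gluing results and construct the graphs.

## 2 Preliminaries

The material in this section is known, apart from its packaging.

Notational conventions: $X,Y$ are graphs, $R,T$ are CW-complexes, and sans-serif letters are cubical sets. Graph maps may collapse edges. We write $I_m$ for the path on $\{0,\dots,m\}$, $I_m^n$ for its $n$-th power under the box product $\square$, and $\partial I_m^n$ for the union of the facets. A *box* is a box product of finite paths.

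### 2.1 Nerves of graphs

The $n$-cubes of $N_1X$ are the graph maps $I_1^n\to X$.

**Theorem 2.1** ([CK1]; see [Wi, Section 3] for the explicit map). *Realizing grid maps cube by cube gives natural isomorphisms $\mathcal A_n(X)\cong\pi_n|N_1X|$. Here $\mathcal A_n(X)$ may be computed from based maps $(I_m^n,\partial I_m^n)\to(X,*)$ or $\partial I_m^{n+1}\to X$, up to graph homotopy and stretching.*

Our cubical sets have faces and degeneracies only, so we forget the connections of $N_1X$. This does not change its homotopy type. Indeed, the fundamental groupoid is unchanged, and by [BGJW1] so is the homology of every covering space.

We use the model structure on cubical sets with monomorphisms as cofibrations and Kan fibrations as fibrations. Realization is a Quillen equivalence from it to spaces [Ci]. We write $\square^n$ for the standard cube and $\otimes$ for the geometric product.

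### 2.2 Attaching cones

Fix $n\ge0$ and $m\ge2$. With $P$ running over the facets of $I_m^{n+1}$, put
$$\mathsf S=\bigcup_P N_1P,\qquad \mathsf S[k]=\bigcup_P N_1(P\,\square\, I_k)\quad(k\geq 1).$$
Nerves of boxes are contractible, so $|\mathsf S|\simeq S^n$. Likewise $\mathsf S[k]$ is a cylinder on $\mathsf S$: it contains $k$ consecutive copies of $\mathsf S\otimes\square^1$ as a weakly equivalent subcomplex.

Let $\varphi:N_1X\to\mathsf B$ be a map to a connected Kan complex. A *cone problem* for $\varphi$ consists of a graph map $g:\partial I_m^{n+1}\to X$ and a map $\Phi:\mathsf S[k]\to\mathsf B$ which is $\varphi g$ at the bottom and constant at the top. It determines an element of the relative homotopy set $\pi_{n+1}(\varphi)$. By Theorem 2.1 every element arises in this way, and the value at the top may be prescribed.

For $w\ge n+2$, let
$$\psi:\partial I_{m+2w}^{n+1}\,\square\, I_{k+2w}\longrightarrow\partial I_m^{n+1}\,\square\, I_k$$
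be the *stretching* map, which collapses the first and last $w$ edges in each coordinate. Let $X'$ be obtained by gluing the bottom of the source of $\psi$ to $X$ along $g\psi$ and collapsing its top to a vertex. The last coordinate defines a height on $X'$, which is zero on $X$.

Every cube of dimension less than $w$ lies in one of three parts of $X'$, and we map it to $\mathsf B$ as follows.

- The part of height less than $w$ retracts onto $X$. We use this retraction followed by $\varphi$.
- On the part of height strictly between $0$ and $k+2w$ we use $\Phi\psi$. This is defined, because the cube stays within distance $w$ of some facet, so $\psi$ sends it into $\mathsf S[k]$.
- On the part of height greater than $k+w$ we use the constant map.

These agree on overlaps. We call the resulting map $\mathrm{sk}_{w-1}N_1X'\to\mathsf B$ the *standard map*. Any set of cone problems with the same $n,m,k$ can be treated simultaneously.

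**Lemma 2.2.** *If $\varphi':N_1X'\to\mathsf B$ extends both $\varphi$ and the standard map, then the class of $(g,\Phi)$ vanishes in $\pi_{n+1}(\varphi')$.*

*Proof.* The grid cubes of the attached cone have dimension at most $n+1<w$. They form a null-homotopy of $g\psi$, on which $\varphi'$ equals $\Phi\psi$. ∎

### 2.3 Twisted complexes

All complexes are over $\mathbb Q$ and homologically graded. Signs written $\pm$ are Koszul and shuffle signs. Let $L$ be a positively graded dg Lie algebra, and let $U$ be its enveloping algebra, with coproduct $\Delta$ and counit $\varepsilon$. A *module* is a right dg $U$-module. Tensor products are over $\mathbb Q$, with the diagonal action.

For an $n$-cube $c$ and $J\subseteq\{1,\dots,n\}$, let $c_J$ be the face where the coordinates outside $J$ are $0$. Let $c^J$ be the face where the coordinates in $J$ are $1$.

The *cobar category* $\Lambda\mathsf Y$ of a cubical set $\mathsf Y$ is a dg category whose objects are the vertices. It has a generator $[c]$ of degree $n-1$, from the initial to the final vertex of $c$, for each cube $c$ of dimension $n\ge1$. The only relations say that degenerate edges give identities and other degenerate cubes give zero. The differential is
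$$d[c]=\sum_{\emptyset\ne J\subsetneq\{1,\dots,n\}}\pm[c^J][c_J].$$
The complex $P_n=\Lambda\square^n(0,1)$ is the cellular chain complex of the $(n-1)$-dimensional permutahedron [KS]. Its homology is therefore $\mathbb Q$ in degree zero.

A *twisted complex* on $\mathsf Y$ is a dg functor $M$ from $\Lambda\mathsf Y$ to modules. This is the cubical form of an $\infty$-local system; compare [BS, HL]. We call the modules $M_x$ its fibers.

A *cochain* $f$ of degree $p$ from $M$ to $M'$ assigns to each $n$-cube from $x$ to $y$, for $n\ge0$, a map $M_x\to M'_y$ of degree $p+n$. Cochains have the associative product
$$(fg)(c)=\sum_J\pm f(c^J)g(c_J).$$
Let $D$ be the cochain given by the differentials of the fibers on vertices and by $M[c]$ on the other cubes. Compatibility of $M$ with differentials is the equation $D^2=0$.

The $U$-linear cochains vanishing on degenerate cubes form a complex $\operatorname{Hom}(M,M')$, with
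$$\partial f=D'f-(-1)^{|f|}fD.$$
Twisted complexes thus form a dg category with direct sums, shifts and cones, and they pull back along maps of cubical sets. For *constant* twisted complexes, meaning those pulled back from a point, $\operatorname{Hom}$ is the ordinary normalized cochain complex.

A twisted complex on $\mathsf Y\otimes\square^1$ is the same as a closed morphism $M_0\to M_1$ of degree zero on $\mathsf Y$, which we call its *transport*. A twisted complex on $\mathsf Y\otimes\square^2$ is a square of such morphisms with a homotopy between the two composites.

### 2.4 Rational homotopy theory

A simply connected space is *rational* if its homotopy groups are $\mathbb Q$-vector spaces.

**Theorem 2.3.** *Let $T$ and $T'$ be simply connected.*

1. [Qu] *The dg algebra $C_*(\Omega T;\mathbb Q)$ is quasi-isomorphic to $U(L)$ for a positively graded dg Lie algebra $L$. Moreover $H_*U(L)=U(H_*L)$.*
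2. [MM] *The Hurewicz map induces an isomorphism $U(\pi_*\Omega T\otimes\mathbb Q)\cong H_*(\Omega T;\mathbb Q)$.*
3. [Ad, KS] *If $\mathsf Y$ has one vertex and no nondegenerate edge, then the dg algebra $\Lambda\mathsf Y$ is quasi-isomorphic to $C_*(\Omega|\mathsf Y|;\mathbb Q)$. For a cube $c$ with constant boundary, $[c]$ corresponds up to sign to the Hurewicz image of its homotopy class.*
4. [CPRW] *If $C_*(\Omega T;\mathbb Q)$ and $C_*(\Omega T';\mathbb Q)$ are quasi-isomorphic as associative dg algebras, then $T$ and $T'$ have the same rational homotopy type.*

## 3 A model for rational spaces

Twisted complexes with fiber $U$ are classified by a space whose higher homotopy groups are the homology groups of $U$. In this section we add structure that cuts these groups down to the homology of $L$. Only finitely many operations will be used.

### 3.1 Tensor products

We need a diagonal on permutahedra, as constructed explicitly in [SU, KS]. The properties we use follow from acyclic models. Let $\zeta$ denote the cyclic permutation of three tensor factors.

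**Lemma 3.1.** *There is a natural counital dg functor $\delta:\Lambda\mathsf Y\to\Lambda\mathsf Y\otimes\Lambda\mathsf Y$ with $\delta[e]=[e]\otimes[e]$ for edges $e$. For $\delta_3=(\delta\otimes1)\delta$, there is a natural derivation homotopy $\eta$ between $\delta_3$ and $\zeta\delta_3$.*

*Proof.* Let $\iota_n$ be the top cube of $\square^n$, and let $q_i:P_n\to P_{n-1}$ be induced by forgetting the $i$-th coordinate. For $n\ge2$ we need an element $\delta[\iota_n]\in P_n\otimes P_n$ which has boundary $y=\delta(d[\iota_n])$ and is killed by every $q_i\otimes q_i$.

By induction, $y$ is a cycle of augmentation zero killed by every $q_i\otimes q_i$. Choose $x$ with $dx=y$. The map $q_i$ has a section: first follow the $i$-th edge at $0$, then continue in the facet where the $i$-th coordinate is $1$. Let $\rho_i$ be $q_i$ followed by this section. Then $q_i\rho_i=q_i$, and $q_j\rho_i$ factors through $q_j$ for $j\ne i$. Applying the chain maps $1-\rho_i\otimes\rho_i$ successively to $x$ gives the required element.

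The counit sends edges to $1$ and higher generators to $0$. Counitality follows by induction, since $d$ is injective in the top degree of $P_n$ for $n\ge2$. The homotopy $\eta$ is constructed by the same argument in $P_n^{\otimes3}$, starting with $\eta[e]=0$. ∎

We define $M\otimes M'$ by precomposing the tensor product of the two functors with $\delta$. Put $M^2=M\otimes M$ and $M^3=M^2\otimes M$.

For $f\in\operatorname{Hom}(M,M')$, extend its values on generators to an $(M',M)$-derivation $\tilde f$ of $\Lambda\mathsf Y$. Define $f\otimes1:M\otimes M''\to M'\otimes M''$ to be $f(x)\otimes1$ on a vertex $x$ and $(\tilde f\otimes M'')\delta[c]$ on other cubes. Define $1\otimes f$ symmetrically.

Both constructions commute with $\partial$. Indeed, on cubes of positive dimension, $\partial f$ is the signed sum of the differential of $\tilde f$ and the inner derivation given by the vertex values of $f$. Tensoring and precomposing with a dg functor preserve both terms.

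The permutation $\zeta$ of the fibers is an isomorphism $M^{\otimes3}\delta_3\to M^{\otimes3}\zeta\delta_3$. The homotopy $\eta$ gives a closed morphism in the other direction, equal to the identity on vertices and to $\pm M^{\otimes3}\eta[c]$ on other cubes. Their composite is a closed morphism
$$\gamma:M^3\to M^3.$$
All these constructions commute with pullback. If $M$ is constant, then $\gamma=\zeta$. By counitality, tensoring with a constant twisted complex acts cube by cube.

### 3.2 An exact sequence

Define $\alpha:U\to U^{\otimes2}$ and $\beta:U^{\otimes2}\to U^{\otimes3}$ by
$$\alpha(x)=x\otimes1+1\otimes x-\Delta x,\qquad \beta(y)=(1-\zeta)\bigl(y\otimes1+(\Delta\otimes1)y\bigr).$$

**Lemma 3.2.** *The sequence*
$$0\to L\to U\xrightarrow{\alpha}U^{\otimes2}\xrightarrow{\beta}U^{\otimes3}$$
*is exact. Each image has a complement stable under the differential and the adjoint action of $L$.*

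*Proof.* Symmetrization identifies $U$ with $\operatorname{Sym}L$, compatibly with the coproduct, the differential and the adjoint action. The sequence then comes from maps of Schur functors evaluated on $L$. Maschke's theorem gives complements that are again Schur functors. They are stable because the differential and the adjoint action extend endomorphisms of $L$ as derivations. It also suffices to prove exactness for ungraded vector spaces.

The kernel of $\alpha$ is the space of primitives, which is $L$. Put $t=y\otimes1+(\Delta\otimes1)y$. If $y=\alpha(x)$, then
$$t=x\otimes1\otimes1+1\otimes x\otimes1+1\otimes1\otimes x-(\Delta\otimes1)\Delta x.$$
This is symmetric, so $\beta\alpha=0$.

Conversely, suppose that $t$ is cyclically invariant. Subtracting a multiple of $\alpha(1)$, we may assume $(\varepsilon\otimes\varepsilon)y=0$. Put $p=(1\otimes\varepsilon)y$ and $q=(\varepsilon\otimes1)y$. Applying $\varepsilon$ to two factors of $t$ in the three possible ways gives $2p=p+q=q$. Hence $p=q=0$.

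Now $(1\otimes1\otimes\varepsilon)t=y=(1\otimes\varepsilon\otimes1)t$, so cyclic invariance makes $y$ symmetric. It then gives
$$y\otimes1+(\Delta\otimes1)y=1\otimes y+(1\otimes\Delta)y.$$
Thus $y$ is a symmetric $2$-cocycle in the cobar complex of $\operatorname{Sym}L$. By Cartier's theorem [Ka, XVIII.7], antisymmetrization identifies the second cohomology of this complex with $\bigwedge^2L$. Hence $y\in\operatorname{im}\alpha$. ∎

Write $U^{\otimes3}=W\oplus Z$, where $W=\operatorname{im}\beta$ and $Z$ is such a complement. We regard $Z$ as a module via the right adjoint action, and as a constant twisted complex. Right multiplication defines a closed morphism
$$\mu:M^3\otimes Z\to M^3$$
supported on vertices. It is $U$-linear because $Z$ carries the adjoint action. It is closed because the maps $M^3[c]$ are $U^{\otimes3}$-linear.

### 3.3 Construction of the model

For a closed morphism $\theta:M\to M^2$ of degree zero, put $\theta_3=(\theta\otimes1)\theta$. Define a chain map
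$$j_\theta:\operatorname{Hom}(M,Z)\to\operatorname{Hom}(M,M^3),\qquad j_\theta(z)=\mu\,(\theta_3\otimes1_Z)\,(1_M\otimes z)\,\theta .$$

**Definition 3.3.** We define cubical sets $\mathsf B_2\to\mathsf B_1\to\mathsf B_0$ by describing the maps into them.

- A map $\mathsf Y\to\mathsf B_0$ is a twisted complex $M$ whose fibers are homotopy equivalent to $U$ and whose edges act by homotopy equivalences.
- A lift to $\mathsf B_1$ is a closed $\theta\in\operatorname{Hom}(M,M^2)_0$.
- A further lift to $\mathsf B_2$ is a pair $z\in\operatorname{Hom}(M,Z)_0$, $\kappa\in\operatorname{Hom}(M,M^3)_1$ with
$$\partial z=0,\qquad \partial\kappa+j_\theta(z)=(1-\gamma)\theta_3. \tag{1}$$

Such data on $\mathsf Y$ are compatible data on its cubes, so these functors are representable. To avoid size issues, fibers are taken from a fixed set of modules closed under the constructions used below. The base point is $(U,\Delta,0,0)$, and $\mathsf B$ denotes its component in $\mathsf B_2$.

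Let $\mathcal K$ be the mapping fiber of the chain map $j_\theta$. Equation (1) says that $(z,\kappa)\in\mathcal K_0$ has a prescribed cycle as its boundary.

**Theorem 3.4.** *The cubical set $\mathsf B_0$ is a Kan complex, and both projections are Kan fibrations. If $R$ is a simply connected rational space with $C_*(\Omega R;\mathbb Q)\simeq U$, then $|\mathsf B|\simeq R$.*

*Proof.* **The Kan conditions.** Consider an open box in $\square^n$, missing the top cube $c$ and a facet $c'$. The cochains supported on $\{c,c'\}$ form, up to shift, the mapping cone of composition with the edge complementary to $c'$. This complex is acyclic when edges act by homotopy equivalences.

Given a map from the open box to $\mathsf B_0$ with $n\ge2$, extend $D$ by zero. Then $D^2$ is a cycle supported on $\{c,c'\}$, so $D^2=-[D,y]$ for some $y$ with the same support. As $y^2=0$, we have $(D+y)^2=0$. For $n=2$, the new edge is a homotopy equivalence by two out of three. For $n=1$ we fill with a degenerate edge. Thus $\mathsf B_0$ is Kan.

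The same acyclicity shows that restriction to an open box is a surjective quasi-isomorphism on $\operatorname{Hom}(M,M^2)$ and on $\mathcal K$. Hence both projections are Kan fibrations.

**The first fibration.** An $n$-cube of $\mathsf B_0$ with constant boundary is a cycle of degree $n-1$ in $\operatorname{End}_U(U)=U$, invertible if $n=1$. The equation $D^2=0$ on $(n+1)$-cubes gives
$$\pi_1\mathsf B_0=\mathbb Q^\times,\qquad \pi_n\mathsf B_0=H_{n-1}U\quad(n\ge2).$$
The fiber of $\mathsf B_1\to\mathsf B_0$ classifies ordinary cocycles with values in $U^{\otimes2}$, so its $n$-th homotopy group is $H_n(U^{\otimes2})$.

Let $c$ be a cube of dimension at least two with constant boundary and $M[c]=x$. Counitality gives $M^2[c]=x\otimes1+1\otimes x$. The cochain $\Delta$, supported on vertices, therefore has boundary $\pm\alpha(x)$ on $c$. So the connecting maps are $\pm H_*(\alpha)$. A loop $\lambda\in\mathbb Q^\times$ moves $\Delta$ to $\lambda\Delta$, which lies in another component of the fiber unless $\lambda=1$.

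By Lemma 3.2, the kernel of $H_*(\alpha)$ is $H_*L$, and $\beta$ identifies its cokernel with $H_*W$. We obtain $\pi_1\mathsf B_1\cong H_1W$ and exact sequences
$$0\to H_nW\to\pi_n\mathsf B_1\to H_{n-1}L\to0\qquad(n\ge2).$$

**The second fibration.** For constant $M=U$ and $\theta=\Delta$, the map $j_\theta$ is induced by the inclusion $Z\subseteq U^{\otimes3}$. Hence the fiber of $\mathsf B_2\to\mathsf B_1$ has $\pi_{n-1}=H_nW$.

A class in the subgroup $H_nW\subseteq\pi_n\mathsf B_1$ is represented as follows: $M$ is constant, and $\theta$ equals $\Delta$ on vertices and a cycle $y$ on the top cube. Then $(1-\gamma)\theta_3$ is supported on the top cube, with value $\beta(y)$. We can solve (1) with $z=0$ and with $\kappa$ supported on one facet, where it has value $\pm\beta(y)$.

The connecting map $\pi_n\mathsf B_1\to H_nW$ is therefore bijective on this subgroup. It follows that $\mathsf B$ is simply connected, and that $\pi_n\mathsf B\to\pi_n\mathsf B_0$ is injective with image $H_{n-1}L$ for $n\ge2$. In particular $|\mathsf B|$ is rational.

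**The homotopy type.** The cubes of $\mathsf B$ whose $1$-skeleton is constant at the base point form a weakly equivalent subcomplex $\mathsf B'$. Its tautological twisted complex is a map of dg algebras $\Lambda\mathsf B'\to U$. By Theorem 2.3(1)–(3), this induces an algebra map
$$U(\pi_*\Omega|\mathsf B|)\to U(H_*L)$$
on homology. We have just shown that it restricts to a bijection of the Lie algebras, so it is an isomorphism. Theorem 2.3(4) now gives $|\mathsf B|\simeq R$. ∎

## 4 Constructing graphs for given rational homotopy types

### 4.1 Controlled maps

A *string* is a sequence of cubes $c_1,\dots,c_r$ of positive dimension, each starting at the vertex where the previous one ends. Its *length* is $\ell=\sum\dim c_i$ and its *degree* is $\ell-r$. The comparison of these two numbers is reminiscent of magnitude homology [HW].

**Definition 4.1.** Let $\sigma,a,b\ge0$.

- A twisted complex $M$ is *$(\sigma,a)$-sparse* if $M[c_r]\cdots M[c_1]=0$ for every string of degree greater than $\sigma\ell+a$.
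- A cochain is *$b$-bounded* if it vanishes on all cubes of dimension greater than $b$.
- A map $(M,\theta,z,\kappa)$ to $\mathsf B_2$ is *$(\sigma,a,b)$-controlled* if $\sigma<1/3$, the complex $M$ is $(\sigma,a)$-sparse, and $D,\theta,z,\kappa$ are $b$-bounded. We use the same term for a twisted complex alone.

We say *bounded* or *controlled* if suitable constants exist. These properties are preserved by pullback.

**Lemma 4.2.** *Given $\sigma<1/3$, $a$ and $b$, there is a number $b'$ with the following property. For any data satisfying these bounds, all cochains in the formulas for $\partial\theta$, $\partial z$, $\partial\kappa$, $j_\theta(z)$ and $(1-\gamma)\theta_3$ are $b'$-bounded. This does not require the data to satisfy any equation, not even $D^2=0$.*

*Proof.* The functor $\delta$ sends a string of length $\ell$ to a combination of pairs of strings of length $\ell$ whose degrees add up to the original degree. Hence sparseness constants add under tensor products. A nonzero value of $M^3$ on an $n$-cube forces $n-1\le3\sigma n+3a$, which bounds $n$. The same estimate applies to $\gamma$.

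Let $f$ be a $b$-bounded cochain between $(\sigma_1,a_1)$-sparse complexes. Its derivation $\tilde f$ vanishes on strings of degree greater than $\sigma_1\ell+2a_1+b$. If the other tensor factor is $(\sigma_2,a_2)$-sparse, a nonzero value of $f\otimes1$ or $1\otimes f$ on an $n$-cube forces
$$n-1\le(\sigma_1+\sigma_2)n+2a_1+a_2+b.$$
For $\theta\otimes1_M$, $1_M\otimes z$ and $\theta_3\otimes1_Z$, we have $\sigma_1+\sigma_2\le3\sigma<1$. Finally, bounds add under products of cochains. ∎

**Proposition 4.3** (extension by zero). *Let $\sigma<\sigma'<1/3$ and $a,b$ be given, and let $w$ be sufficiently large in terms of these numbers. Suppose a map $\mathrm{sk}_{w-1}\mathsf Y\to\mathsf B_2$ is $b$-bounded and satisfies the $(\sigma,a)$-sparseness condition on strings of length less than $w$. Then its extension by zero is a $(\sigma',a,b)$-controlled map $\mathsf Y\to\mathsf B_2$. The same holds for twisted complexes.*

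*Proof.* A string with nonzero value consists of cubes of dimension at most $b$. It can be cut into at most $1+\ell/(w-b)$ strings of length less than $w$, each with nonzero value. Its degree is therefore at most
$$\sigma\ell+a+\frac{a\ell}{w-b},$$
which is at most $\sigma'\ell+a$ for large $w$.

The equations hold on cubes of dimension less than $w$, since an equation on a cube involves only its faces. Choose $w$ greater than $2b$ and greater than the number $b'$ that Lemma 4.2 assigns to $(\sigma',a,b)$. On cubes of dimension at least $w$, all terms of all equations then vanish. ∎

### 4.2 Controlled homotopies

**Lemma 4.4.** *Let $\mathsf Y_0\subseteq\mathsf Y$ be unions of nerves of faces of a box, with $\mathsf Y_0$ possibly empty. Let $M,M'$ be twisted complexes on $\mathsf Y$ with $D,D'$ bounded. In the complex of cochains in $\operatorname{Hom}(M,M')$ vanishing on $\mathsf Y_0$, the bounded cochains form a quasi-isomorphic subcomplex. If all fibers of $M$ are contractible, then $1_M=\partial h$ for a bounded $h$.*

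*Proof.* First let $\mathsf Y=N_1P$ for a box $P$. We show that restriction to a vertex $x$ is a quasi-isomorphism, both for bounded and for arbitrary cochains.

A graph map $F:P\,\square\, I_1\to P$ with ends $F_0,F_1$ induces a map $N_1P\otimes\square^1\to N_1P$. This gives bounded transports $u:F_0^*M\to F_1^*M$ and $u':F_0^*M'\to F_1^*M'$.

The reversed homotopy gives homotopy inverses of $u$ and $u'$. The required homotopies are bounded: they come from pulling back $F$ and its reverse along the graph map $I_1^2\to I_1$, $(s,t)\mapsto s(1-t)$.

The values of $F^*f$ on the cubes $c\otimes\iota_1$ give a chain homotopy between $f\mapsto u'F_0^*f$ and $f\mapsto(F_1^*f)u$. Thus $F_0^*$ is a quasi-isomorphism if and only if $F_1^*$ is.

Finitely many such steps join the identity of $P$ to the constant map at $x$. So pullback along the constant map is a quasi-isomorphism. It factors as restriction to $x$ followed by a split injection, and the claim follows.

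Restrictions of cochains to subcomplexes are surjective, also in the bounded case. The general statement now follows from the Mayer–Vietoris sequences, by induction on the number of faces, and from the sequence of the pair. If the fibers of $M$ are contractible, the same induction shows that its bounded endomorphism complex is acyclic. ∎

The next proof uses elementary matrices and an Eilenberg swindle, two devices familiar from controlled algebra (see [PW]).

**Proposition 4.5.** *Every homotopy between two controlled maps $\mathsf S\to\mathsf B_2$ is represented, relative to its ends, by a controlled map $\mathsf S[k]\to\mathsf B_2$ for some $k$.*

*Proof.* Call a controlled twisted complex on some $\mathsf S[k]$ a *concordance* between its two ends, and write $\sim$ if one exists. Its transport is the composite of the $k$ successive transports.

Concordances can be reversed and added. They can also be concatenated: insert a constant stretch of length $w$ between them and apply Proposition 4.3. Below, data on $\mathsf S$ are pulled back to $\mathsf S[1]$ without comment, and $\chi$ is the height function on $\mathsf S[1]$, viewed as a cochain supported on vertices.

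**Step 1: splitting an extension.** Let $E$ be a controlled twisted complex on $\mathsf S$. Suppose it is $P\oplus C$ as a family of graded modules, with
$$D_E=\begin{pmatrix}D_P&\xi\\0&D_C\end{pmatrix},$$
and that $C$ has contractible fibers. Lemma 4.4 gives a bounded $h$ with $\partial h=1_C$. Then $\xi=\partial e$ for the bounded cochain $e=-\xi h$. The matrix
$$\begin{pmatrix}D_P&\partial(\chi e)\\0&D_C\end{pmatrix}$$
defines a twisted complex on $\mathsf S[1]$ with ends $P\oplus C$ and $E$. Along a string, the bounded off-diagonal entry occurs at most once in each term. Thus only the constants $a,b$ increase, and $P\oplus C\sim E$.

**Step 2: removing a contractible summand.** Let $\chi C$ have the fibers of $C$ at height one and zero fibers at height zero. Put $D_\chi=\chi D_C\chi$. On $\chi C\oplus\chi C[1]$, the matrix
$$\begin{pmatrix}D_\chi&1\\-D_\chi^2&-D_\chi\end{pmatrix}$$
squares to zero. The cochain $D_\chi^2$ is $U$-linear and bounded, and it vanishes on vertices and on degenerate cubes. We therefore have a twisted complex with ends $0$ and $\operatorname{Cone}(1_C)$.

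The entry $1$ is supported on vertices, so the matrix is triangular on cubes of positive dimension. It is controlled as in Step 1.

By Step 1, $C\oplus C[1]\sim\operatorname{Cone}(1_C)\sim0$. Let $C^\infty$ be a countably infinite sum of copies of $C\oplus C[1]$. Summing copies of one concordance preserves its constants, so
$$C\sim C\oplus C^\infty\cong C^\infty\sim0.$$

Together with Step 1, this gives a concordance from $P$ to $E$. It contains the pullback of $P$ as a graded-split subcomplex whose quotient has contractible fibers. Its transport is therefore the inclusion $P\to E$, and it defines a map to $\mathsf B_0$ if $P$ does.

**Step 3: the homotopy in $\mathsf B_0$.** The given homotopy projects to a closed morphism $u:M_0\to M_1$ that is a homotopy equivalence on fibers. By Lemma 4.4 we may replace $u$ by a bounded homologous morphism. This does not change the class of the homotopy relative to its ends.

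The mapping cylinder $E=M_0\oplus M_0[1]\oplus M_1$ of $u$ is triangular, hence controlled. The inclusions $i_0:M_0\to E$ and $i_1:M_1\to E$ have quotients with contractible fibers, and $i_0$ is homologous to $i_1u$.

Step 2 gives concordances $M_0\sim E\sim M_1$. Their transports are $i_0$ and a morphism $v$ with $vi_1=1$. The concatenation has transport $vi_0$, which is homologous to $u$. It is a controlled map $M:\mathsf S[k]\to\mathsf B_0$ representing the projected homotopy.

**Step 4: the lifts.** Since the projections are Kan fibrations, $M$ lifts to a map $(M,\theta,z,\kappa)$ with the given ends and in the given class. It remains to make $\theta,z,\kappa$ bounded.

We use the following consequence of Lemma 4.4. Suppose $x$ is a cochain with bounded boundary and bounded restriction to the ends. Then $x-\partial y$ is bounded for some $y$ vanishing on the ends. To see this, subtract from $x$ the extension by zero of its restriction to the ends. The result is a cycle in the quotient of the relative complex by its bounded subcomplex, and this quotient is acyclic.

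Such a change is a homotopy relative to the ends. Indeed, on $\mathsf S[k]\otimes\square^1$, take the pullback of $x$ minus the boundary of the cochain which is $y$ on $\mathsf S[k]\otimes\{1\}$ and zero elsewhere.

Apply this first to $\theta$, and lift the resulting homotopy to $\mathsf B_2$. Now $j_\theta$ preserves boundedness and $(1-\gamma)\theta_3$ is bounded, by Lemma 4.2. By the five lemma, Lemma 4.4 also holds for $\mathcal K$. The same argument therefore makes $(z,\kappa)$ bounded. ∎

### 4.3 Construction of the graphs

**Theorem 4.6** (rational realization). *Every simply connected rational space $R$ is realized by a graph.*

*Proof.* Choose $L$ as in Theorem 2.3(1), so that $|\mathsf B|\simeq R$ by Theorem 3.4. We construct connected graphs $X_0\subseteq X_1\subseteq\cdots$ with compatible controlled maps $\varphi_i:N_1X_i\to\mathsf B$. Let $X_0$ be a vertex, mapped to the base point.

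Say that a cone problem has *type* $(n,m,k,\sigma,a,b)$ if it has the parameters $n,m,k$ and its homotopy $\Phi$ is $(\sigma,a,b)$-controlled. We take $\sigma$ rational and $a,b$ integers. There are countably many types, and we list them so that each occurs infinitely often.

To form $X_{i+1}$, attach a cone for every cone problem for $\varphi_i$ of the $i$-th type, all with the same large $w$. Choose constants $(\sigma,a,b)$ that work both for $\varphi_i$ and for this type.

A string of length less than $w$ lies in one of the three parts described in Section 2.2. On that part, the standard map is constant or is pulled back from $\varphi_i$ or from some $\Phi$. Hence Proposition 4.3 extends the standard map to a controlled map $\varphi_{i+1}$. It extends $\varphi_i$, since the cochains of both vanish on cubes of dimension at least $w$. The constant $\sigma$ increases at each step, but stays below $1/3$.

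Let $\varphi:N_1X\to\mathsf B$ be the union. Every element of a relative homotopy set of $\varphi$ comes from some $\varphi_i$. By Proposition 4.5 it is represented by a controlled cone problem. The type of this problem occurs at a later stage, where the element vanishes by Lemma 2.2. Thus $\varphi$ is a weak equivalence. ∎

Next we show that finitely many homotopy groups can be changed at will. When $Y$ is a point, this also follows from [CK2] and [Wi].

**Proposition 4.7.** *Let $Y$ be a connected graph and $T$ a connected CW-complex. If some map $p:T\to|N_1Y|$ is bijective on $\pi_i$ for all $i>n_0$, then $T$ is realized by a graph.*

*Proof.* Replace $p$ by a fibration. Its fibers have no homotopy above degree $n_0$, so lifts extend over all cells of dimension at least $n_0+2$. We consider connected graphs $X$ with a graph map to $Y$ and a lift $\varphi:|N_1X|\to T$, starting with a vertex. Section 2.2 applies, with the singular cubical set of $T$ as target.

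Let $(g,\Phi)$ be a cone problem. By Theorem 2.1, after stretching, the image of $g$ in $Y$ has a graph null-homotopy $F$. The null-homotopies $F$ and $p\Phi$ differ by an element of $\mathcal A_{n+1}(Y)$. After stretching again, we append to $F$ a homotopy supported in one facet that represents this element. By homotopy lifting, we may then assume that $\Phi$ lifts $F$.

Attach the cone with $w\ge\max(n,n_0)+2$ and map it to $Y$ by $F\psi$. Together, $\varphi$ and the standard map form a lift on $N_1X\cup\mathrm{sk}_{w-1}N_1X'$. This lift extends over all remaining cells, and the given relative class vanishes by Lemma 2.2.

Treat all relative classes by transfinite induction, and repeat the process countably often. The union has no relative homotopy, so it realizes $T$. ∎

**Theorem 4.8.** *Let $T$ be a connected CW-complex. Suppose there are a simply connected rational space $R$, Abelian groups $G_2,G_3,\dots$, and a map*
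$$T\longrightarrow R\times\prod_{i\ge2}K(G_i,i)$$
*that is bijective on $\pi_i$ for all sufficiently large $i$. Then $T$ is realized by a graph.*

*In particular, this holds for every simply connected $T$ whose homotopy groups are $\mathbb Q$-vector spaces in all sufficiently large degrees.*

*Proof.* The weak product of Eilenberg–MacLane graphs in [Wi, Section 4.3] has nerve weakly equivalent to $\prod K(G_i,i)$. The $A$-homotopy groups preserve categorical products of two graphs. So the target is realized, by Theorem 4.6, and Proposition 4.7 applies. For the last statement, use the rationalization map. ∎

**Corollary 4.9.** *For every simply connected finite complex $T$, there are a finite connected graph $Y$ and a map $T\to|N_1Y|$ such that*
$$\pi_iT\otimes\mathbb Q\longrightarrow\mathcal A_i(Y)\otimes\mathbb Q$$
*is injective for all $i\ge2$. In particular, there is a finite graph for which all $\mathcal A_i$ with $i\ge2$ are infinite and their ranks grow at least exponentially.*

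*Proof.* Let $X$ realize $T_{\mathbb Q}$. By compactness, the rationalization map $T\to|N_1X|$ factors through the nerve of a finite connected subgraph $Y$.

For the last statement take $T=S^2\vee S^2$. Its rational homotopy Lie algebra is free on two generators of degree one. ∎

**Corollary 4.10.** *Let $T$ be simply connected with finitely generated homotopy groups, and let $n\ge2$. There is a graph $X$ such that*

1. *$\mathcal A_i(X)\cong\pi_iT$ for all $i$;*
2. *$|N_1X|$ and $T$ have the same $n$-type;*
3. *$|N_1X|$ and $T$ have the same rational homotopy type.*

*Proof.* We may assume that $T$ has finite skeleta. Apply the proof of Theorem 4.6 to $T_{\mathbb Q}$. The map from the $(n+1)$-skeleton of $T$ to $T_{\mathbb Q}$ factors up to homotopy through the nerve of a finite connected graph $Y_0$, which carries a controlled map $\varphi$ to $\mathsf B$.

We enlarge $Y_0$ by attaching cones one at a time, using Propositions 4.5 and 4.3 to extend $\varphi$. A sufficiently long cone on $\partial I_m^{d+1}$, with $m$ large, leaves $\pi_i$ unchanged for $i<d$ and induces a surjection on $\pi_d$. This is the proposition on killing homotopy groups in [Wi, Section 4.3], whose proof uses only a lower bound on the length of the cone.

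First kill $\pi_1$ with finitely many cones. Then, for $d=2,3,\dots$, perform two steps.

- Attach finitely many cones on constant $(d-1)$-spheres so that $\pi_d\varphi$ becomes rationally surjective. This preserves $\pi_{d-1}$, because $\varphi$ is already injective there.
- Kill the kernel of $\pi_d\varphi$ with finitely many cones on $d$-spheres. This kernel is finitely generated by Serre's theorem, since the nerve is simply connected and has finite skeleta.

Let $Y$ be the union. The map $|N_1Y|\to T_{\mathbb Q}$ is a rational equivalence, and $\mathcal A_i(Y)$ is free Abelian of the same rank as $\pi_iT$. The map from the $(n+1)$-skeleton of $T$ induces a rational equivalence of Postnikov sections $\tau_{\le n}T\to\tau_{\le n}|N_1Y|$. Form the homotopy pullback
$$T'=\tau_{\le n}T\times^h_{\tau_{\le n}|N_1Y|}|N_1Y|.$$
It has the $n$-type and the rational homotopy type of $T$. Its projection to $|N_1Y|$ is bijective on $\pi_i$ for $i>n$, so it is realized by Proposition 4.7.

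Finally, take the product with the graph from [Wi] whose $i$-th homotopy group is the torsion subgroup of $\pi_iT$ for $i>n$ and is zero otherwise. This gives (1) and preserves (2) and (3). ∎

## References

[Ad] J. F. Adams, *On the cobar construction*, Proc. Nat. Acad. Sci. USA 42 (1956).

[BGJW1] H. Barcelo, C. Greene, A. S. Jarrah, V. Welker, *Homology groups of cubical sets with connections*, Appl. Categ. Structures 29 (2021).

[BGJW2] H. Barcelo, C. Greene, A. S. Jarrah, V. Welker, *On the vanishing of discrete singular cubical homology for graphs*, SIAM J. Discrete Math. 35 (2021).

[BKLW] H. Barcelo, X. Kramer, R. Laubenbacher, C. Weaver, *Foundations of a connectivity theory for simplicial complexes*, Adv. Appl. Math. 26 (2001).

[BS] J. Block, A. M. Smith, *A Riemann–Hilbert correspondence for infinity local systems*, arXiv:0908.2843.

[Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

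[CK1] D. Carranza, K. Kapulkin, *Cubical setting for discrete homotopy theory, revisited*, Compos. Math. 160 (2024).

[CK2] D. Carranza, K. Kapulkin, *Discrete homotopy hypothesis for n-types*, arXiv:2602.19293.

[CPRW] R. Campos, D. Petersen, D. Robert-Nicoud, F. Wierstra, *Lie, associative and commutative quasi-isomorphism*, Acta Math. 233 (2024); arXiv:1904.03585.

[EIXYZ] B. Eldridge, S. O. Ivanov, X. Xu, S.-T. Yau, M. Zhang, *The discrete homotopy hypothesis for directed graphs*, arXiv:2605.04959.

[HL] J. Holstein, A. Lazarev, *Categorical Koszul duality*, arXiv:2006.01705.

[HW] R. Hepworth, S. Willerton, *Categorifying the magnitude of a graph*, Homology Homotopy Appl. 19 (2017).

[Ka] C. Kassel, *Quantum Groups*, Graduate Texts in Mathematics 155, Springer, 1995.

[KS] T. Kadeishvili, S. Saneblidze, *The twisted Cartesian model for the double path fibration*, arXiv:math/0210224.

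[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[PW] E. K. Pedersen, C. Weibel, *A nonconnective delooping of algebraic K-theory*, in Lecture Notes in Mathematics 1126, Springer, 1985.

[Qu] D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969).

[SU] S. Saneblidze, R. Umble, *Diagonals on the permutahedra, multiplihedra and associahedra*, Homology Homotopy Appl. 6 (2004).

[Wi] G. Wille, *Eilenberg-MacLane spaces in A-homotopy theory*, arXiv:2610.03497.
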